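\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\la}{\lambda}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cI}{\mathcal I}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}
\title{Anti-selfdual Lagrangians: Measurable time dependence and evolution equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
Ghoussoub and Tzou obtained the semigroup of an autonomous, uniformly convex {\it anti-selfdual (ASD) Lagrangian} by minimizing an action whose least value is zero. We extend this principle to Lagrangians that are merely measurable in time, without uniform convexity, coercivity or boundedness. For a given Lagrangian, the relaxed action has infimum zero for all admissible initial data if and only if the equation can be solved up to a bounded error. We then show that no continuity in time of the vector field is needed. It suffices to bound from above the growth of a single scalar, the norm of its minimal section, and we determine exactly which growth bounds are admissible. Applications are given to equations driven by unbounded skew-adjoint operators that may be discontinuous at every time.

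\tableofcontents

\section{Introduction}
This paper takes up the main result of Ghoussoub and Tzou \cite[Theorem 4.1]{GT}, which belongs to a line of work begun by Brezis and Ekeland \cite{BE} and Nayroles \cite{N}. It concerns an autonomous ASD Lagrangian $L$ on a Hilbert space $H$, uniformly convex in its first variable. For every $\omega\in\R$ it produces a semigroup whose orbits minimize, with value zero, the action
\[
I(u)=\int_0^Te^{2\omega t}L(u,\dot u+\omega u)\,dt+\tfrac12\|u(0)\|^2-2\ip{x_0}{u(0)}+\|x_0\|^2+\tfrac12e^{2\omega T}\|u(T)\|^2 .
\]
Our subject is the corresponding principle for
\begin{equation}\label{eq}
\dot x(t)+\omega x(t)+A_tx(t)\ni f(t),\qquad x(0)=x_0,
\end{equation}
where $A_t$ is the vector field of an ASD Lagrangian that depends measurably on $t$.

The autonomous case is now well understood. The vector fields of ASD Lagrangians are exactly the maximal monotone operators \cite{BS,Sv,G2}, so classical semigroup theory \cite{Br} makes uniform convexity unnecessary. With time dependence, the variational principle is known under boundedness or coercivity assumptions \cite{G1,G2,V}. Moving domains can be handled when the minimal section of $A_t$ has linear growth \cite{Mo,KM}, or when $A_t$ is a subdifferential \cite{Ke}.

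For general unbounded fields, the reference results are the generation theorems of Kato, Crandall--Pazy and Evans \cite{K,CP,Ev}; see also \cite{KKO}. When the variation of $A_t$ is of the same order as $A_t$ itself, they require of the Yosida approximations $A_{t,\la}$ an estimate of the type
\begin{equation}\label{kato}
\|A_{t,\la}x-A_{s,\la}x\|\le C_R\,d(s,t)\,(1+\|A_{s,\la}x\|),\qquad \|x\|\le R,
\end{equation}
with $d$ of bounded variation. Schmid and Griesemer \cite{SG} showed that H\"older continuity does not suffice for classical well-posedness, even for skew-adjoint operators.

We shall dispense with (\ref{kato}) altogether. Our hypothesis involves only the number
\[
m(t,x)=\inf\{\|a\|;\ a\in A_tx\}.
\]
In its simplest form it reads
\begin{equation}\label{simple}
m(t,x)\le e^{C_Rd(s,t)}\max\{m(s,x),1\},\qquad s\le t,\quad \|x\|\le R,
\end{equation}
and in its general form the point $x$ on the left may move with $t$. The condition is one-sided, follows from (\ref{kato}), and does not compare the directions of $A_tx$ and $A_sx$. The main result, Theorem \ref{main}, says that the variational principle holds for all Lagrangians satisfying it {\it if and only if}
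\begin{equation}\label{NE}
\liminf_{k\to\infty}\frac{\sum_{j<k}d(t_j,t_{j+1})}{|\log(t_{k+1}-t_k)|}=0\quad\hbox{for every bounded sequence }0\le t_0<t_1<\cdots.
\end{equation}
In that case it holds for every $\omega$, every locally square integrable $f$, and every initial value in the closure of the domain. Autonomous Lagrangians correspond to $d=0$.

At this level of generality, solutions need not be absolutely continuous. This is already so for an unbounded skew-adjoint operator with rough data. They are therefore obtained as minimizers of a relaxation of $I$ to continuous paths, and also as uniform limits of the Yosida approximations. Under uniform convexity, $I$ itself has infimum zero and all its minimizing sequences converge.

The proof uses the joint convexity of $L$ twice. A duality argument shows that a bounded error in the equation can always be improved to an arbitrarily small one. This gives a necessary and sufficient condition for each individual Lagrangian (Theorem \ref{defect}). Paths with bounded error are then constructed by applying resolvents at Poisson times and taking expectations. Here Jensen's inequality does the work that is usually done by continuity in time.

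Section 2 introduces the relaxed action. Section 3 contains the duality argument. Section 4 is devoted to the main theorem, and Section 5 to examples and applications.

\section{ASD Lagrangians and the relaxed action}
Throughout, $H$ is a real separable Hilbert space and $L:[0,\infty)\times H\times H\to\R\cup\{+\infty\}$ is a Borel function. For each $t$, the function $L(t,\cdot,\cdot)$ is proper, convex, lower semicontinuous and anti-selfdual, that is,
\begin{equation}\label{asd}
L(t,x,p)=\sup_{y,q\in H}\{-\ip py-\ip xq-L(t,y,q)\}.
\end{equation}
We call $L$ {\it uniformly convex in the first variable} if, for some $\varepsilon>0$ and all $t$, the function $L(t,x,p)-\frac\varepsilon2\|x\|^2$ is convex in $(x,p)$.

\subsection{The vector field of a Lagrangian}
Set
\[
G(t,x,p)=L(t,x,p)+\ip xp,\qquad A_tx=\{a;\ G(t,x,-a)=0\},\qquad D_t=\{x;\ A_tx\neq\emptyset\}.
\]
The relation $G(t,x,p)=0$ is equivalent to $-(p,x)\in\partial L(t,x,p)$, which is the form of the equation used in \cite{GT}.

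Each $A_t$ is maximal monotone (\cite{BS}, \cite[Theorem 1.1]{G2}). We write $J_{t,\la}=(Id+\la A_t)^{-1}$ and $A_{t,\la}=(Id-J_{t,\la})/\la$. We denote by $A_t^0x$ the element of least norm in $A_tx$, so that $m(t,x)=\|A_t^0x\|$ on $D_t$ and $m(t,x)=+\infty$ elsewhere. Recall from \cite[Chapter II]{Br} that $\overline{D_t}$ is convex and that, as $\la\to0$, $J_{t,\la}$ tends pointwise to the projection onto $\overline{D_t}$. Moreover $\|A_{t,\la}x\|\to m(t,x)$ for all $x$, and $A_{t,\la}x\to A_t^0x$ for $x\in D_t$. The map $(t,x)\mapsto J_{t,\la}x$ has the Borel graph $\{G(t,y,(y-x)/\la)=0\}$. It is therefore Borel, and so are these limits.

\begin{lemma}\label{basic}
For every $t$, the following hold.
\begin{enumerate}
\item $\ip{x-y}{p-q}\le G(t,x,p)+G(t,y,q)$. In particular $G\ge0$.
\item If $G(t,y,q)<\infty$, then $\|A_{t,\la}y\|\le\|q\|+\sqrt{G(t,y,q)/\la}$ and $y\in\overline{D_t}$.
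\item If $x\in D_t$, $b=A_t^0x$ and $c=A_{t,\la}x$, then $\|c\|^2+\|b-c\|^2\le\|b\|^2$.
\end{enumerate}
\end{lemma}
\pf Assertion 1 is immediate from (\ref{asd}). Applied to $(J_{t,\la}y,-A_{t,\la}y)$ and $(y,q)$, it gives $\la\ip{A_{t,\la}y}{q+A_{t,\la}y}\le G(t,y,q)$. This yields the bound in assertion 2, and hence $J_{t,\la}y\to y$. Finally, monotonicity gives $\ip{b-c}{c}\ge0$, which is assertion 3.\eop

\subsection{The action on path space}
Fix $\omega\in\R$, $f\in L^2_{loc}([0,\infty);H)$, $T>0$ and $x_0\in H$. We work on $[0,T]$; all definitions and results are transferred to $[s,T]$ by shifting time. Let $L^2_H=L^2(0,T;H)$, with norm $\|\cdot\|_2$, and let $A_H^2$ be the space of absolutely continuous paths with derivative in $L^2_H$.

A {\it pair} is an element $(u,g)$ of $A_H^2\times L^2_H$, where $g$ represents an error in the equation. With $p=\dot u+\omega u-f+g$, define the convex functional
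\begin{align*}
\cI(u,g)={}&\int_0^Te^{2\omega t}\{L(t,u,p)-\ip uf\}\,dt\\
&+\tfrac12\|u(0)\|^2-2\ip{x_0}{u(0)}+\|x_0\|^2+\tfrac12e^{2\omega T}\|u(T)\|^2 .
\end{align*}
The {\it action} is $I(u)=\cI(u,0)$. Setting
\[
\cG(u,g)=\int_0^Te^{2\omega t}G(t,u,p)\,dt,\qquad \cE(u,g)=\|u(0)-x_0\|^2+\cG(u,g),
\]
we find by integration that
\begin{equation}\label{IE}
\cI(u,g)=\cE(u,g)-\int_0^Te^{2\omega t}\ip ug\,dt .
\end{equation}
Thus the zeroes of $I$ are exactly the solutions of (\ref{eq}) in $A_H^2$. The {\it relaxed action} of $u\in C([0,T];H)$ is
\[
\bar I(u)=\inf\Big\{\liminf_n\cI(u_n,g_n);\ u_n\to u\hbox{ uniformly},\ \|g_n\|_2\to0\Big\}.
\]
It is convex and lower semicontinuous, and $\bar I\le I$ on $A_H^2$. By (\ref{IE}), one may replace $\cI$ by $\cE$ in its definition, so $\bar I\ge0$.

\begin{lemma}\label{compare}
Let $(u,g)$ and $(u',g')$ be pairs, let $p,p'$ be as above, and put $w=u-u'$. Then, almost everywhere,
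\begin{equation}\label{diff}
\tfrac12\tfrac d{dt}\big(e^{2\omega t}\|w\|^2\big)\le e^{2\omega t}\big(G(t,u,p)+G(t,u',p')+\|w\|\,\|g-g'\|\big).
\end{equation}
Consequently,
\begin{equation}\label{comp}
\max_{[0,T]}e^{\omega t}\|w(t)\|\le\big(\|w(0)\|^2+2\cG(u,g)+2\cG(u',g')\big)^{1/2}+2\int_0^Te^{\omega t}\|g-g'\|\,dt .
\end{equation}
\end{lemma}
\pf Inequality (\ref{diff}) is Lemma \ref{basic}.1. Integrate it, and use that $X^2\le\alpha+2\beta X$ implies $X\le\sqrt\alpha+2\beta$ for $\alpha,\beta\ge0$.\eop

Everything now depends on whether the infimum of $\bar I$ is zero.

\begin{proposition}\label{conseq}
Suppose that $\inf\bar I=0$. Then $\bar I$ has a unique minimizer $x$, called the {\rm variational solution} of (\ref{eq}), and it has the following properties.
\begin{enumerate}
\item $x(0)=x_0$, and $e^{2\omega t}\|u(t)-x(t)\|^2\le2\bar I(u)$ for every continuous path $u$ and every $t$. In particular, any solution in $A_H^2$ coincides with $x$.
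\item $x(t)\in\overline{D_t}$ for almost all $t$, and the restriction of $x$ to any interval $[s,T']$ is the variational solution starting from $x(s)$.
\item Two variational solutions satisfy $\|x(t)-y(t)\|\le e^{-\omega t}\|x(0)-y(0)\|$.
\item The solutions of $\dot x_\la+\omega x_\la+A_{t,\la}x_\la=f$, $x_\la(0)=x_0$, converge uniformly to $x$ as $\la\to0$.
\item If $L$ is uniformly convex in the first variable, then $\inf_{A_H^2}I=0$ and every minimizing sequence of $I$ converges uniformly to $x$.
\end{enumerate}
\end{proposition}
\pf There are pairs $(v_n,g_n)$ with $\cE(v_n,g_n)\to0$ and $\|g_n\|_2\to0$. We call this a {\it null sequence}. By (\ref{comp}), any null sequence converges uniformly to a path $x$, and then $\bar I(x)=0$. Comparing $(v_n,g_n)$ with the sequences that define $\bar I(u)$ gives assertion 1 and uniqueness. Comparing two null sequences gives assertion 3. Assertion 2 follows from Lemma \ref{basic}.2 and the fact that null sequences restrict to null sequences.

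For assertion 4, put $q_n=\dot v_n+\omega v_n-f+g_n$. The maps $A_{t,\la}$ are $1/\la$-Lipschitz, and $A_{t,\la}v_n\in L_H^2$ for large $n$ by Lemma \ref{basic}.2. So $x_\la$ exists in $A_H^2$. With $p=-A_{t,\la}x_\la$ we have $G(t,x_\la+\la p,p)=0$, whence
\[
\ip{x_\la-v_n}{p-q_n}\le G(t,v_n,q_n)-\la\ip p{p-q_n}\le G(t,v_n,q_n)+\tfrac\la4\|q_n\|^2 .
\]
Thus (\ref{comp}) holds for $(x_\la,0)$ and $(v_n,g_n)$, with $\frac\la4\int e^{2\omega t}\|q_n\|^2dt$ in place of $\cG(x_\la,0)$. Let $\la\to0$ and then $n\to\infty$.

For assertion 5, express $L(t,x,q\pm r)$ by (\ref{asd}), with variables $(y_\pm,q_\pm)$ of midpoint $(\bar y,\bar q)$. Since
\[
L(t,y_+,q_+)+L(t,y_-,q_-)\ge2L(t,\bar y,\bar q)+\tfrac\varepsilon4\|y_+-y_-\|^2,
\]
we get $L(t,x,q+r)+L(t,x,q-r)\le2L(t,x,q)+\|r\|^2/\varepsilon$. The same inequality holds for $G$, which is nonnegative. Therefore
\[
I(v_n)\le2\cE(v_n,g_n)+\frac1\varepsilon\int_0^Te^{2\omega t}\|g_n\|^2dt\to0 .
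\]
Minimizing sequences converge by assertion 1.\eop

\section{Lagrangians with bounded defect}
The next condition asks for paths that solve the unforced equation up to an error which need not be small.

\begin{definition}\rm
We say that $L$ has {\it bounded defect} if, for every $T$, there are a nonnegative $\kappa\in L^1(0,T)$ and a constant $C_0\ge0$ with the following property. For all $s\in[0,T)$, $x\in\overline{D_s}$ and $\eta>0$, there is a pair $(v,g)$ on $[s,T]$ such that $\|v(s)-x\|^2\le\eta$ and, for all $t\in[s,T]$,
\begin{equation}\label{BD}
\int_s^t\|g\|^2dr\le\eta+Q(t),\qquad\int_s^tG(r,v,\dot v+g)\,dr\le\eta+(t-s)Q(t),
\end{equation}
where $Q(t)=\int_s^t(\kappa+C_0\|v\|^2)\,dr$.
\end{definition}

For instance, if $m(t,x)\le\beta(t)+C\|x\|$ on $H$ with $\beta\in L^2_{loc}$, one can take $v\equiv x$ and $g=-A_t^0x$.

\begin{theorem}\label{defect}
The following are equivalent.
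\begin{enumerate}
\item $L$ has bounded defect.
\item For some $(\omega,f)$, one has $\inf\bar I=0$ on every interval $[s,T]$ and for every $x_0\in\overline{D_s}$.
\item The same is true for every $(\omega,f)$.
\end{enumerate}
\end{theorem}
We argue by duality on the value function, as in the stationary theory of \cite{G1}. The dual variable will only be an element of $L_H^2$, and the work consists in testing it against paths that are repeatedly restarted from its own values.

\medskip
\pf Clearly 3 implies 2. If $(v_n,g_n)$ is a null sequence for $(\omega,f)$, then $(v_n,g_n+\omega v_n-f)$ satisfies (\ref{BD}) for large $n$, with $\kappa=3\|f\|^2$ and $C_0=3\omega^2$. So 2 implies 1.

Assume 1. We may take $s=0$. The Lagrangian
\[
\tilde L(t,x,p)=e^{2\omega t}\big\{L(t,e^{-\omega t}x,e^{-\omega t}p-f(t))-\ip{e^{-\omega t}x}{f(t)}\big\}
\]
is ASD. It has bounded defect, as one sees by replacing $(v,g)$ with $e^{\omega t}(v,g+f-\omega v)$. Multiplication of pairs by $e^{\omega t}$ transforms the functional $\cI$ of $(L,\omega,f)$ into that of $(\tilde L,0,0)$. We may therefore assume that $\omega=0$ and $f=0$.

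Fix $x_0\in\overline{D_0}$, and use (\ref{BD}) to fix a pair $(v_*,g_*)$ on $[0,T]$ with $\cG(v_*,g_*)<\infty$.

\medskip\noindent{\bf Step 1: The dual variable.}
Comparison with $(v_*,g_*)$ in (\ref{comp}) gives $\|v\|_\infty\le C(1+\cE(v,g)^{1/2}+\|g\|_2)$ for every pair. By (\ref{IE}),
\begin{equation}\label{lower}
\cI(v,g)\ge\tfrac12\cE(v,g)-C(\|g\|_2+\|g\|_2^2).
\end{equation}
Let $\Phi$ be the lower semicontinuous envelope on $L_H^2$ of the convex function $g\mapsto\inf_v\cI(v,g)$. It is proper and $\Phi(0)\ge0$. If $\Phi(0)=0$, then (\ref{lower}) provides a null sequence and we are done.

Suppose then that $0<\alpha<\Phi(0)$. By the Fenchel--Moreau theorem there is $u\in L^2_H$ such that, for all pairs,
\begin{equation}\label{dual}
\alpha\le\cI(v,g)+\int_0^T\ip ug\,dt=\|v(0)-x_0\|^2+\int_0^T\{G(t,v,\dot v+g)+\ip{u-v}g\}\,dt .
\end{equation}

We claim that $u(t)\in\overline{D_t}$ almost everywhere. Let $\pi(t)$ be the projection of $u(t)$ onto $\overline{D_t}$, and let $\nu=u-\pi$. By Lemma \ref{basic}.2, $\|\nu\|\le\|u-v_*\|$ almost everywhere, so $\nu\in L_H^2$. The same lemma shows that only points $y\in\overline{D_t}$ contribute to (\ref{asd}), and these satisfy $\ip\nu y\le\ip\nu\pi$. Hence
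\[
L(t,x,p-\la\nu)\le L(t,x,p)+\la\ip\nu\pi\qquad(\la>0).
\]
Testing (\ref{dual}) with $(v_*,g_*-\la\nu)$ gives $\alpha\le C-\la\|\nu\|_2^2$ for all $\la>0$. Thus $\nu=0$.

\medskip\noindent{\bf Step 2: Broken paths.}
Let $0=s_0<s_1<\dots<s_{N+1}=T$, where $s_1,\dots,s_N$ are Lebesgue points of $u$. For $0\le k\le N$, let $(v_k,g_k)$ be a pair on $[s_k,T]$ with finite $\cG$. Let $(v,g)$ be equal to $(v_k,g_k)$ on $[s_k,s_{k+1})$, and understand $\dot v$ piecewise. We claim that
\begin{align}
\alpha+\frac12\sum_{k=1}^N\|u(s_k)-v_{k-1}(s_k)\|^2\le{}&\|v_0(0)-x_0\|^2+\frac12\sum_{k=1}^N\|u(s_k)-v_k(s_k)\|^2\nonumber\\
&+\int_0^T\{G(t,v,\dot v+g)+\ip{u-v}g\}\,dt.\label{broken}
\end{align}
Indeed, on $[s_k,s_k+\epsilon]$ put $\theta=(t-s_k)/\epsilon$ and replace $(v,g)$ by
\[
v^\epsilon=(1-\theta)v_{k-1}+\theta v_k,\qquad g^\epsilon=(1-\theta)g_{k-1}+\theta g_k-(v_k-v_{k-1})/\epsilon .
\]
This produces a pair on $[0,T]$, to which (\ref{dual}) applies. On the transition interval, $(v^\epsilon,\dot v^\epsilon+g^\epsilon)$ is a convex combination of the points $(v_j,\dot v_j+g_j)$, $j=k-1,k$. By convexity of $L$, the term $G$ has there an integrable majorant independent of $\epsilon$, so its integral over that interval tends to zero. Moreover,
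\[
\int_{s_k}^{s_k+\epsilon}\ip{u-v^\epsilon}{g^\epsilon}\,dt\longrightarrow\tfrac12\|u(s_k)-v_k(s_k)\|^2-\tfrac12\|u(s_k)-v_{k-1}(s_k)\|^2 .
\]
This proves (\ref{broken}).

\medskip\noindent{\bf Step 3: A self-improving estimate.}
Let $\tau\in(0,1)$ be small. Let $F$ be the set of Lebesgue points $t\in(0,T)$ of $u$ at which $u(t)\in\overline{D_t}$ and $\|u(t)\|\le n$. We choose $n\ge\|x_0\|$ so large that
\[
\int_{[0,T]\setminus F}(1+\|u\|^2)\,dt\le\tau/3 .
\]
Call {\it chain} a broken path as in Step 2 with the following properties: $s_1,\dots,s_N\in F$; the mesh is at most $\tau$; and each $(v_k,g_k)$ is a pair as in the definition of bounded defect, for the point $u(s_k)$ (the point $x_0$ if $k=0$), with tolerances satisfying $\sum\eta_k<\tau$. Chains exist, since the complement of $F$ has measure at most $\tau/3$. In what follows, $C$ is independent of $\tau$, $n$ and the chain.

Compare $v_k$ with $v_*$ by (\ref{diff}). With (\ref{BD}) and Gronwall's lemma, this gives $\|v_k\|_\infty\le C(1+n)$. Hence
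\[
S=\sup\{\|u-v\|_2;\ (v,g)\hbox{ is a chain}\}<\infty .
\]
Since $\|u\|>n$ almost everywhere outside $F$, every chain also satisfies
\begin{equation}\label{outside}
\int_{[0,T]\setminus F}\|u-v\|^2dt\le C\tau .
\end{equation}
Summing (\ref{BD}) over the pieces gives $\|g\|_2^2\le C(1+S^2)$ and $\int_0^T G\,dt\le C\tau(1+S^2)$. So (\ref{broken}) yields, for every chain,
\begin{equation}\label{chain}
\alpha+\frac12\sum_{k=1}^N\|u(s_k)-v_{k-1}(s_k)\|^2\le C\tau(1+S^2)+CS(1+S).
\end{equation}

Now fix a chain. Whenever $F_k=F\cap(s_k,s_{k+1})$ has positive measure, choose $r_k\in F_k$ with
\[
\int_{F_k}\|u-v_k\|^2dt\le\tau\|u(r_k)-v_k(r_k)\|^2 .
\]
Insert the $r_k$ as additional nodes. Keep the old pieces, and start new ones at the $r_k$ with sufficiently small tolerances. The result is again a chain, and its sum in (\ref{chain}) contains all the terms $\|u(r_k)-v_k(r_k)\|^2$. Together with (\ref{outside}), this shows that the original chain satisfies $\|u-v\|_2^2\le C\tau(1+S^2)$.

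Taking the supremum gives $S^2\le C\tau(1+S^2)$. As $S$ is finite, we get $S\le C\sqrt\tau$ for small $\tau$. Then (\ref{chain}) gives $\alpha\le C\sqrt\tau$, which is absurd as $\tau\to0$.\eop

\section{A variational principle for measurable Lagrangians}
We now give a criterion that can be read directly from the vector field.

\begin{definition}\rm
A {\it gauge} is a function $d(s,t)\in[0,\infty)$, defined for $0\le s\le t$, such that $d(t,t)=0$ and
\[
\max\{d(r,s),d(s,t)\}\le d(r,t)\le d(r,s)+d(s,t)\qquad(r\le s\le t).
\]
It is {\it non-explosive} if it satisfies (\ref{NE}), and {\it explosive} otherwise.
\end{definition}

\begin{definition}\rm
We say that $L$ is {\it $d$-controlled} if there are a number $m_*>0$, a function $\beta\in L^2_{loc}[0,\infty)$ and a Borel map $\gamma(t,s,x)\in H$, defined for $s\le t$ and $x\in D_s$, such that:
\begin{enumerate}
\item $\gamma$ is absolutely continuous in $t$, with $\gamma(s,s,x)=x$ and $\|\partial_t\gamma\|\le\beta(t)$.
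\item For every $R$ there is $C_R>0$ for which $M=\max\{m,m_*\}$ satisfies
\begin{equation}\label{control}
M(t,\gamma(t,s,x))\le e^{C_Rd(s,t)}M(s,x)\qquad(s\le t\le R,\ x\in D_s,\ \|x\|\le R).
\end{equation}
\end{enumerate}
\end{definition}

Condition (\ref{simple}) is the case $\gamma(t,s,x)=x$, $m_*=1$. It follows from (\ref{kato}) by letting $\la\to0$. Other choices of $\gamma$ allow the domains to move.

\begin{theorem}\label{main}
Let $d$ be a gauge.
\begin{enumerate}
\item Suppose that $d$ is non-explosive and that $L$ is $d$-controlled. Then, for every $\omega\in\R$ and $f\in L^2_{loc}([0,\infty);H)$, there are maps $T_{t,s}:\overline{D_s}\to\overline{D_t}$ such that, for $s\le r\le t$,
\[
T_{s,s}=Id,\qquad T_{t,r}T_{r,s}=T_{t,s},\qquad\|T_{t,s}x-T_{t,s}y\|\le e^{-\omega(t-s)}\|x-y\| .
\]
For all $x_0\in\overline{D_s}$ and $T>s$, the path $x(t)=T_{t,s}x_0$ is the unique minimizer of $\bar I$ on $C([s,T];H)$, and $\bar I(x)=0$. All the conclusions of Proposition \ref{conseq} hold. In particular, $\inf_{A_H^2}I=0$ if $L$ is uniformly convex in the first variable.
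\item Suppose that $d$ is explosive. Then there is a $d$-controlled Lagrangian on $\ell^2$, uniformly convex in the first variable, with constant dense domain and $\gamma(t,s,x)=x$, for which the principle fails: for some $x_0\in D_0$ and $T>0$, one has $\inf\bar I>0$ for $f=0$ and every $\omega$.
\end{enumerate}
\end{theorem}

\begin{remark}\rm
Every autonomous $L$ is $0$-controlled. If moreover $f=0$ and $x_0\in D_0$, the Yosida approximations converge to a Lipschitz solution \cite[Chapter III]{Br}, which therefore minimizes $I$ itself. This is the conclusion of \cite[Theorem 4.1]{GT}. That theorem describes the initial values through a partial domain of $\partial L$. Its proof is carried out at $x_0=0$, where the condition means $0\in D_0$.
\end{remark}

\subsection{Averaging resolvents at Poisson times}
The first part of the theorem rests on the following.

\begin{proposition}\label{poisson}
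If $d$ is non-explosive and $L$ is $d$-controlled, then $L$ has bounded defect.
\end{proposition}

Randomly sampled resolvents appear in \cite{BHS} and, for coefficients that are irregular in time, in \cite{EKKL}. The use of discrete dissipation to control a residual is familiar from \cite{NSV}. The idea of matching the time scale to the size of a higher norm goes back to \cite{CDS}.

\medskip
\pf Fix $s<T$. We shall obtain (\ref{BD}) with $C_0=0$ and $\kappa=2(\beta+m_*)^2$. Since these do not depend on the initial point $x$, we may assume that $x\in D_s$. Put
\[
y(t)=\gamma(t,s,x),\quad m_0=\sup_{s\le t\le T}m(t,y(t)),\quad R=T+\|x\|+3\int_0^T\beta\,dt+m_0(T+2).
\]
The number $m_0$ is finite by (\ref{control}). Let $K=2C_R(1+e^{2C_Rd(0,T)})$ and $0<\delta\le\frac12$. The constants implied in $O(\cdot)$ may depend on all the data above, but not on $\delta$ or $t$.

\medskip\noindent{\bf Step 1: The partition.}
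Starting from $t_0=s$, define
\[
t_{k+1}=\min\{T,\,t_k+\delta e^{-KV_k}\},\qquad V_k=\sum_{j<k}d_j,\qquad d_j=d(t_j,t_{j+1}).
\]
This sequence reaches $T$ in finitely many steps. Otherwise $V_k\to\infty$, and the quotient in (\ref{NE}) would tend to $1/K$. Put $h_k=t_{k+1}-t_k$, and let $h(t)=h_k$ on $(t_k,t_{k+1}]$. Then
\begin{equation}\label{mesh}
h_ke^{KV_{k+1}}\le\delta e^{Kd(0,T)} .
\end{equation}

\medskip\noindent{\bf Step 2: The random path.}
Let $\Pi$ be a Poisson point process on $(s,T]$ with intensity $dt/h(t)$. The number $N_k$ of its points in $(t_k,t_{k+1}]$ is a Poisson variable of mean one. Let $\zeta$ be independent of $\Pi$ and uniformly distributed on $[T+1,T+2]$. We use the filtration generated by $\zeta$ and the past of $\Pi$, together with the compensation formula
\begin{equation}\label{mecke}
\E\sum_{\tau\in\Pi}X_\tau=\int_s^T\E X_t\,\frac{dt}{h(t)} .
\end{equation}
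It holds for predictable $X$ that are nonnegative or bounded, and is a case of the Mecke equation \cite[Theorem 4.1]{LP}.

Put $\Theta_t=\sum_{\tau\in\Pi,\,\tau\le t}h(\tau)$. We define a right-continuous path $Y$ with $Y_s=x$, and call it {\it alive} at time $t$ if $\Theta_t\le\zeta$. While it is alive, it jumps at each $\tau\in\Pi$ to $J_{\tau,h(\tau)}Y_{\tau-}$. Between jumps it follows $\gamma(\cdot,r,Y_r)$, where $r$ is the most recent point of $\Pi\cup\{t_k\}_k$. As soon as $\Theta_t>\zeta$, we set $Y_t=y(t)$.

Both $Y_t$ and $Y_{t-}$ belong to $D_t$. A resolvent step increases $\|Y-y\|$ by at most $h(\tau)m_0$. So $\|Y_t-y(t)\|\le2\int_0^T\beta+m_0\Theta_t$ while the path is alive, and $\|Y_t\|\le R$ at all times.

Consider the predictable events
\[
E_t=\{\Theta_{t-}+h(t)\le\zeta\},\quad E'_t=\{\Theta_{t-}\le\zeta<\Theta_{t-}+h(t)\},\quad E''_t=\{\zeta<\Theta_{t-}\}.
\]
A point of $\Pi$ at time $t$ causes a resolvent step on $E_t$, a jump to $y(t)$ on $E_t'$, and no jump on $E''_t$. The variable $\Theta_T$ has mean $T-s$ and variance $\sum h_k^2\le\delta T$, so $\PP(\Theta_T>T+\frac12)\le4\delta T$. Conditioning on $\Pi$, we obtain
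\begin{equation}\label{rare}
\PP(E'_t)\le4\delta T\,h(t),\qquad\PP(E''_t)\le4\delta T .
\end{equation}

\medskip\noindent{\bf Step 3: The dissipation estimate.}
Set
\[
b_t=A_t^0Y_{t-},\qquad c_t=A_{t,h(t)}Y_{t-},\qquad\rho_t=1_{E_t}\,(\|b_t-c_t\|-m_*)_+ ,
\]
and let $Z_t=M(t,Y_t)^2\,1_{\{\Theta_t\le\zeta\}}$. Lemma \ref{basic}.3 implies
\[
\max\{\|c_t\|,m_*\}^2+\rho_t^2\le\max\{\|b_t\|,m_*\}^2 .
\]
This is clear if $\|c_t\|\ge m_*$ or $\rho_t=0$. In the remaining case, use $m_*^2+\rho_t^2\le\|b_t-c_t\|^2$.

Since $c_\tau\in A_\tau Y_\tau$ after a resolvent step, each $\tau\in\Pi$ lowers $Z$ by at least $\rho_\tau^2$, relative to its value computed at $(\tau,Y_{\tau-})$. In $(t_k,t_{k+1}]$ there are at most $N_k+1$ stretches without jumps, and by (\ref{control}) each multiplies $Z$ by at most $e^{2C_Rd_k}$. Therefore
\[
Z_t+\sum_{\tau\in\Pi\cap(t_k,t]}\rho_\tau^2\le e^{2C_Rd_k(N_k+1)}Z_{t_k}\qquad(t_k<t\le t_{k+1}).
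\]
The variable $N_k$ is independent of $Z_{t_k}$, and
\[
\E\, e^{2C_Rd_k(N_k+1)}=\exp(2C_Rd_k+e^{2C_Rd_k}-1)\le e^{Kd_k}.
\]
With (\ref{mecke}), we obtain
\begin{equation}\label{rec}
\E Z_t+\frac1{h_k}\int_{t_k}^t\E\rho_r^2\,dr\le e^{Kd_k}\,\E Z_{t_k}.
\end{equation}
In particular $\E Z_t\le e^{KV_{k+1}}M(s,x)^2$. Next take $t=t_{k+1}$ in (\ref{rec}), multiply by $e^{-KV_{k+1}}$ and sum over $k$. The terms in $Z$ telescope, leaving
\[
\sum_k\frac{1}{h_ke^{KV_{k+1}}}\int_{t_k}^{t_{k+1}}\E\rho_t^2\,dt\le M(s,x)^2 .
\]
By (\ref{mesh}), we conclude that
\begin{equation}\label{small}
h(t)\,\E Z_t=O(\delta),\qquad\int_s^T\E\rho_t^2\,dt=O(\delta).
\end{equation}

For each fixed $t$, almost surely $t\notin\Pi$. So (\ref{rare}) and (\ref{small}) give
\[
\E\big[1_{E_t'\cup E_t''}\|b_t\|\big]\le\big(\PP(E'_t)\,\E Z_t\big)^{1/2}+m_0\PP(E_t'')=O(\delta).
\]
Thus the process $e_t=\rho_t+1_{E_t'\cup E_t''}\|b_t\|$ satisfies
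\begin{equation}\label{err}
\int_s^T(\E e_t)^2dt=O(\delta).
\end{equation}

\medskip\noindent{\bf Step 4: The mean path.}
Let $v(t)=\E Y_t$ and $\sigma(t)^2=\E\|Y_t-v(t)\|^2$. Let $w_t$ be the velocity of $Y$ between jumps, and put $\xi_t=w_t-1_{E_t}c_t$. Since $\|w_t\|\le\beta(t)$, we have
\begin{equation}\label{drift}
\|\xi_t+b_t\|\le\beta(t)+m_*+e_t .
\end{equation}
Apply (\ref{mecke}) to the jumps of $Y$ and of $\|Y\|^2$. It shows that $v\in A_H^2$, that $\E\|Y_t\|^2$ is absolutely continuous, and that
\[
\dot v=\E\xi_t+O(\delta),\qquad
\tfrac12\tfrac d{dt}\E\|Y_t\|^2=\E\ip{Y_t}{\xi_t}+\tfrac12h(t)\,\E\big[1_{E_t}\|c_t\|^2\big]+O(\delta).
\]
The terms $O(\delta)$ account for the jumps on $E'_t$, by (\ref{rare}). The term in $\|c_t\|^2$ is also $O(\delta)$, by (\ref{small}). Hence
\begin{equation}\label{var}
\tfrac12\tfrac d{dt}\sigma^2=\E\ip{Y_t-v}{\xi_t}+O(\delta).
\end{equation}

Define $g=-\E b_t-\dot v$. Since $L(t,Y_t,-b_t)=\ip{Y_t}{b_t}$ almost surely, Jensen's inequality for $L(t,\cdot,\cdot)$ gives
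\[
G(t,v,\dot v+g)\le\E\ip{Y_t-v}{b_t}.
\]
Combining this with (\ref{err}), (\ref{drift}) and (\ref{var}), we find a function $\epsilon_\delta\ge0$, of norm $O(\sqrt\delta)$ in $L^2(s,T)$, such that
\begin{equation}\label{two}
\|g\|\le\beta+m_*+\epsilon_\delta,\qquad\tfrac12\tfrac d{dt}\sigma^2+G(t,v,\dot v+g)\le(\beta+m_*)\sigma+\epsilon_\delta .
\end{equation}
For small $\delta$, the first of these inequalities gives the first half of (\ref{BD}).

For the second half, fix $t$ and put $B=\int_s^t(\beta+m_*)$, $\bar\sigma=\max_{[s,t]}\sigma$ and $\eta'=\int_s^T\epsilon_\delta$. As $\sigma(s)=0$ and $G\ge0$, (\ref{two}) shows that both $\frac12\bar\sigma^2$ and $\int_s^tG$ are at most
\[
B\bar\sigma+\eta'\le B^2+\tfrac14\bar\sigma^2+\eta'.
\]
It follows that
\[
\int_s^tG(r,v,\dot v+g)\,dr\le2B^2+2\eta'\le(t-s)\int_s^t\kappa\,dr+O(\sqrt\delta).
\]
Since $v(s)=x$, the proof is complete.\eop

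\noindent{\bf Proof of Theorem \ref{main}, part 1:} By Proposition \ref{poisson} and Theorem \ref{defect}, Proposition \ref{conseq} applies on every $[s,T]$ and to every $x_0\in\overline{D_s}$. Let $T_{t,s}x_0=x(t)$ be the value of the variational solution, which does not depend on $T$. It only remains to check that $x(t)\in\overline{D_t}$ for every $t>s$. For almost every $r\in(s,t)$ we have $x(r)\in\overline{D_r}$, and the map $\gamma$ then shows that ${\rm dist}(x(r),D_t)\le\int_r^t\beta$. Let $r\uparrow t$.\eop

\subsection{Failure of the principle for explosive gauges}
The example alternates two operations. It raises the frequency of the current state as much as $d$ permits, and it rotates that state into a direction not used before.

\medskip
\noindent{\bf End of proof of Theorem \ref{main}:} Let $t_k\uparrow t_*$ violate (\ref{NE}). Adding a first term if necessary, we may assume $t_0=0$. Put $V_k=\sum_{j<k}d(t_j,t_{j+1})$. There are $K,\mu_0>0$ such that
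\[
\mu_0e^{KV_k}(t_{k+1}-t_k)\ge\pi/2\quad\hbox{for all }k.
\]
Define a nondecreasing function on $[0,t_*)$ by
\[
\mu(t)=\mu_0\exp\big(KV_k+Kd(t_k,t)\big)\quad\hbox{for }t_k\le t\le t_{k+1},
\]
and choose $s_k\in(t_k,t_{k+1}]$ with $\int_{t_k}^{s_k}\mu=\pi/2$. For $t\ge0$, let $n_k(t)$ be the value of $\mu$ at the point of $[t_{k-1},t_{k+1}]$ nearest to $t$, where $t_{-1}=0$. This interval consists of at most two cells, so the properties of a gauge give
\begin{equation}\label{nk}
n_k(s)\le n_k(t)\le e^{2Kd(s,t)}n_k(s)\qquad(s\le t).
\end{equation}

Let $H$ be complex $\ell^2$, viewed as a real Hilbert space, and let $(e_k)_{k\ge0}$ be the usual unit vectors. Let $N_t$ be the self-adjoint diagonal operator with entries $n_k(t)$. By (\ref{nk}), its domain $D$ does not depend on $t$. For $t\in[t_k,s_k)$, let $S_t$ exchange $e_k$ and $e_{k+1}$ and fix the other unit vectors. At all other times let $S_t=Id$. Since $n_k=n_{k+1}=\mu$ on $[t_k,t_{k+1}]$, the operators $S_t$ and $N_t$ commute. So $\Lambda_t=iS_tN_t$ is skew-adjoint. Set
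\[
L(t,x,p)=\tfrac12\|x\|^2+\tfrac12\|\Lambda_tx+p\|^2\quad\hbox{if }x\in D,\qquad L(t,x,p)=+\infty\quad\hbox{otherwise}.
\]
This Lagrangian is ASD (\cite[Proposition 2.1]{GT}; the computation is recalled in Corollary \ref{skew}) and is uniformly convex in the first variable. Its vector field is $A_t=Id+\Lambda_t$, so that $m(t,x)^2=\|x\|^2+\|N_tx\|^2$. By (\ref{nk}), $L$ is $d$-controlled with $\gamma(t,s,x)=x$.

On $[0,t_*)$, solve $\dot w+\Lambda_tw=0$, $w(0)=e_0$, cell by cell. On $[t_k,s_k]$ the vector $e_k$ evolves as $\cos\theta\,e_k-i\sin\theta\,e_{k+1}$, with $\theta=\int_{t_k}^t\mu$. On $[s_k,t_{k+1}]$ only the phase changes. Hence $w$ is locally Lipschitz, and $w(t_k)$ is a unimodular multiple of $e_k$.

The path $x(t)=e^{-(1+\omega)t}w(t)$ solves (\ref{eq}) on $[0,t_*)$ with $f=0$ and $x_0=e_0$. Let $T\ge t_*$ and $u\in C([0,T];H)$. Applying (\ref{comp}) on $[0,t_k]$ to $(x,0)$ and to the sequences defining $\bar I(u)$, we get
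\[
2\bar I(u)\ge\|e^{\omega t_k}u(t_k)-e^{-t_k}w(t_k)\|^2 .
\]
Now $u(t_k)$ converges strongly, while the unit vectors $w(t_k)$ converge weakly to zero. Therefore $\bar I(u)\ge\frac12e^{-2t_*}$.\eop

\section{Variational resolution of equations with rough time dependence}

\subsection{Some non-explosive gauges}
{\bf 1.} If $d(s,t)\le\varrho(t)-\varrho(s)$ with $\varrho$ nondecreasing, then the numerator in (\ref{NE}) is bounded. This is the case of bounded variation.

\medskip\noindent{\bf 2.} Let $d(s,t)$ be the oscillation on $[s,t]$ of a bounded function $\theta$ which is $C^1$ away from a point $t_*$, and suppose that $\theta'(t)=o(1/(t_*-t))$ as $t\uparrow t_*$. Only sequences increasing to $t_*$ can have an unbounded numerator. For these the numerator is $o(|\log(t_*-t_k)|)$, while $t_{k+1}-t_k\le t_*-t_k$. So $d$ is non-explosive. Note that $\theta$ need not have a limit on either side of $t_*$, and may oscillate arbitrarily fast just after $t_*$.

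\medskip\noindent{\bf 3.} Let $d(s,t)=\chi(\varrho(t)-\varrho(s))$, where $\varrho$ is nondecreasing and $\chi$ is a concave increasing modulus with $\chi(0)=0$ and $\int_0^1dh/\chi(h)=\infty$. Enlarging $d$, we may assume that $\varrho(t)-\varrho(s)\ge t-s$. If a sequence violates (\ref{NE}), then for some $K$ and all large $k$, the increments $\ell_k=\varrho(t_{k+1})-\varrho(t_k)$ satisfy $\ell_k\ge e^{-KV_k}$. In particular $V_k\to\infty$. Since $h/\chi(h)$ is nondecreasing,
\[
\ell_k=\frac{\ell_k}{\chi(\ell_k)}(V_{k+1}-V_k)\ge\int_{V_k}^{V_{k+1}}\frac{e^{-KV}}{\chi(e^{-KV})}\,dV .
\]
Summation gives $\sum\ell_k=\infty$, which is impossible. So $d$ is non-explosive.

\subsection{Evolutions driven by skew-adjoint operators}
Combining Sections 3 and 4, we can also add a convex potential on which no regularity in time is imposed.

\begin{corollary}\label{skew}
Let $d$ be non-explosive, and let $\Lambda_t$ be skew-adjoint operators on $H$ such that $\{(t,x,\Lambda_tx);\ x\in D(\Lambda_t)\}$ is a Borel set. Assume that, for $s\le t$, $D(\Lambda_s)\subset D(\Lambda_t)$ and
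\begin{equation}\label{norm}
\|\Lambda_tx\|\le\|\Lambda_sx\|+Cd(s,t)(\|\Lambda_sx\|+\|x\|)\qquad(x\in D(\Lambda_s)).
\end{equation}
Let $\varphi:[0,\infty)\times H\to\R$ be Borel, convex and continuous in $x$, with subgradients at $x$ of norm at most $\beta(t)+C\|x\|$, where $\beta$ is finite and locally square integrable. Then the conclusions of Theorem \ref{main}.1 hold, with $\overline{D_t}=H$, for
\[
L(t,x,p)=\varphi(t,x)+\varphi^*(t,-\Lambda_tx-p)\quad\hbox{if }x\in D(\Lambda_t),\qquad L=+\infty\quad\hbox{otherwise}.
\]
The corresponding equation is $\dot x+\omega x+\Lambda_tx+\partial\varphi(t,x)\ni f$.
\end{corollary}
\pf Omitting $t$, the substitution $r=-\Lambda x-p$ gives
\[
L^*(q,y)=\varphi(-y)+\sup_{x\in D(\Lambda)}\{\ip qx-\ip y{\Lambda x}-\varphi(x)\}.
\]
If $y\in D(\Lambda)$, the supremum is $\varphi^*(q+\Lambda y)$. Otherwise it is infinite, because $\varphi$ is bounded on balls. So $L$ is ASD.

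The Lagrangian corresponding to $\varphi=0$ is $d$-controlled by (\ref{norm}), and so has bounded defect. The pairs $(v,g)$ given by (\ref{BD}) for it satisfy $\dot v+g=-\Lambda_tv$ almost everywhere. Let $z(t)$ be the element of least norm in $\partial\varphi(t,v(t))$. For the full Lagrangian we then have $G(t,v,\dot v+g-z)=0$, while $\|z\|\le\beta+C\|v\|$. Hence $L$ has bounded defect, and Theorem \ref{defect} and Proposition \ref{conseq} apply.\eop

\subsubsection*{A damped Schr\"odinger system}
Let $\Omega\subset\R^n$ be a smooth bounded domain and let $1<p\le2$. For $u$ with values in $\R^{2k}$, consider
\begin{equation}\label{pde}
\left\{\begin{array}{ll}
\partial_tu=\mathbb J(t)\,{\rm div}(a(t,x)\nabla u)-c(t,x)|u|^{p-2}u-\omega u+f&\hbox{on }(0,T)\times\Omega,\\
u=0&\hbox{on }(0,T)\times\partial\Omega,\\
u(0,\cdot)=u_0&\hbox{on }\Omega .
\end{array}\right.
\end{equation}
Here $\mathbb J(t)$ is any Borel family of orthogonal skew-symmetric $2k\times2k$ matrices, and $c\ge0$ is bounded and Borel. The $n\times n$ matrix $a$ is Borel, symmetric, uniformly elliptic, and bounded in $W^{1,\infty}(\Omega)$ uniformly in $t$.

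\begin{corollary}
Suppose that $\|a(t,\cdot)-a(s,\cdot)\|_{W^{1,\infty}}\le d(s,t)$ for a non-explosive gauge $d$. Then, for every $\omega\in\R$, $u_0\in L^2(\Omega;\R^{2k})$ and $f\in L^2((0,T)\times\Omega;\R^{2k})$, problem (\ref{pde}) has a unique variational solution in $C([0,T];L^2)$.
\end{corollary}
\pf The operator $P_t=-{\rm div}(a(t,\cdot)\nabla)$ is self-adjoint with domain $H^2\cap H_0^1$, and it commutes with $\mathbb J(t)$. So $\Lambda_t=\mathbb J(t)P_t$ is skew-adjoint and $\|\Lambda_tu\|=\|P_tu\|$. Elliptic regularity gives
\[
\|P_tu-P_su\|\le Cd(s,t)\|u\|_{H^2}\le Cd(s,t)\|P_su\|,
\]
which implies (\ref{norm}). Apply Corollary \ref{skew} with $\varphi(t,u)=\frac1p\int_\Omega c(t,x)|u|^pdx$.\eop

The matrix $\mathbb J(t)$ multiplies the term of highest order and may be discontinuous at every time. In that case (\ref{kato}) holds with no gauge of bounded variation and with no modulus of continuity.

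\begin{thebibliography}{99}
\bibitem{BHS} P. Bianchi, W. Hachem, A. Salim, {\it A constant step Forward-Backward algorithm involving random maximal monotone operators}, arXiv:1702.04144.
\bibitem{Br} H. Brezis, {\it Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.
\bibitem{BE} H. Brezis, I. Ekeland, {\it Un principe variationnel associ\'e \`a certaines \'equations paraboliques}, C. R. Acad. Sci. Paris S\'er. A 282 (1976), 971--974 and 1197--1198.
\bibitem{BS} R. S. Burachik, B. F. Svaiter, {\it Maximal monotonicity, conjugation and the duality product}, Proc. Amer. Math. Soc. 131 (2003), 2379--2383.
\bibitem{CDS} F. Colombini, E. De Giorgi, S. Spagnolo, {\it Sur les \'equations hyperboliques avec des coefficients qui ne d\'ependent que du temps}, Ann. Scuola Norm. Sup. Pisa 6 (1979), 511--559.
\bibitem{CP} M. G. Crandall, A. Pazy, {\it Nonlinear evolution equations in Banach spaces}, Israel J. Math. 11 (1972), 57--94.
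\bibitem{EKKL} M. Eisenmann, M. Kov\'acs, R. Kruse, S. Larsson, {\it On a randomized backward Euler method for nonlinear evolution equations with time-irregular coefficients}, arXiv:1709.01018.
\bibitem{Ev} L. C. Evans, {\it Nonlinear evolution equations in an arbitrary Banach space}, Israel J. Math. 26 (1977), 1--42.
\bibitem{G1} N. Ghoussoub, {\it Anti-self-dual Lagrangians: Variational resolutions of non-self-adjoint equations and dissipative evolutions}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 24 (2007), 171--205.
\bibitem{G2} N. Ghoussoub, {\it A variational theory for monotone vector fields}, arXiv:0804.0230.
\bibitem{GT} N. Ghoussoub, L. Tzou, {\it Anti-selfdual Lagrangians II: Unbounded non self-adjoint operators and evolution equations}, arXiv preprint, March 2005.
\bibitem{K} T. Kato, {\it Nonlinear semigroups and evolution equations}, J. Math. Soc. Japan 19 (1967), 508--520.
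\bibitem{Ke} N. Kenmochi, {\it Solvability of nonlinear evolution equations with time-dependent constraints and applications}, Bull. Fac. Education Chiba Univ. 30 (1981), 1--87.
\bibitem{KKO} K. Kobayasi, Y. Kobayashi, S. Oharu, {\it Nonlinear evolution operators in Banach spaces}, Osaka J. Math. 21 (1984), 281--310.
\bibitem{KM} M. Kunze, M. D. P. Monteiro Marques, {\it BV solutions to evolution problems with time-dependent domains}, Set-Valued Anal. 5 (1997), 57--72.
\bibitem{LP} G. Last, M. Penrose, {\it Lectures on the Poisson process}, Cambridge University Press, 2017.
\bibitem{Mo} J. J. Moreau, {\it Evolution problem associated with a moving convex set in a Hilbert space}, J. Differential Equations 26 (1977), 347--374.
\bibitem{N} B. Nayroles, {\it Deux th\'eor\`emes de minimum pour certains syst\`emes dissipatifs}, C. R. Acad. Sci. Paris S\'er. A 282 (1976), 1035--1038.
\bibitem{NSV} R. H. Nochetto, G. Savar\'e, C. Verdi, {\it A posteriori error estimates for variable time-step discretizations of nonlinear evolution equations}, Comm. Pure Appl. Math. 53 (2000), 525--589.
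\bibitem{SG} J. Schmid, M. Griesemer, {\it Well-posedness of non-autonomous linear evolution equations in uniformly convex spaces}, arXiv:1501.06092.
\bibitem{Sv} B. F. Svaiter, {\it Fixed points in the family of convex representations of a maximal monotone operator}, Proc. Amer. Math. Soc. 131 (2003), 3851--3859.
\bibitem{V} A. Visintin, {\it Variational formulation and structural stability of monotone equations}, Calc. Var. Partial Differential Equations 47 (2013), 273--317.
\end{thebibliography}
\end{document}
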